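\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\KP}{\mathbb{K}P}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Involutions fixing unions of projective spaces]{Cobordism classification of involutions fixing unions of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to equivariant cobordism, the smooth involutions on closed manifolds whose fixed set is a disjoint union of real projective spaces, with no restriction on the number or the dimensions of the components. We give an explicit basis for the group of such classes and a binomial criterion for the normal bundles that occur. We then list the involutions fixing $\RP^m\sqcup\RP^n$ for all even $m<n$, the case left open by Royster in 1980, and obtain the corresponding lists for complex and quaternionic projective spaces.
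\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Involutions with a prescribed fixed set}
Let $T$ be a smooth involution on a closed manifold $M$. The components of its fixed set, together with their normal bundles, form the \emph{fixed data} of $(M,T)$. Conner and Floyd \cite{CF64} showed that the fixed data determine the unoriented equivariant cobordism class of $(M,T)$. They also began the classification of the involutions whose fixed set is a given manifold $F$. By Boardman's Five Halves Theorem \cite{Boa67,KS78}, such an involution bounds if $\dim M>\frac52\dim F$, so there are only finitely many nonzero classes to find.

Real projective spaces are the classical test case. A single even-dimensional projective space was treated by Conner and Floyd \cite{CF64} and Stong \cite{Sto66}. Royster \cite{Roy80} studied two components. Unions of odd-dimensional projective spaces were treated by Torrence \cite{Tor93} and by Hou and Torrence \cite{HT94}, and unions of copies of one even-dimensional projective space by Hou and Torrence \cite{HT96}. Unions involving several different even dimensions have remained out of reach. They also arise in L\"u's work on fixed sets containing a Dold manifold \cite{Lu02}.

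In this paper we carry out the classification for every union of real projective spaces.

\subsection{Linear involutions and Royster's problem}
For a nonzero integer $r$, let $v_2(r)$ be its $2$-adic valuation. For an integer $m\geq0$, let $\overline m$ be the least power of $2$ that exceeds $m$. Thus $\overline 0=1$ and $\overline 2=\overline 3=4$. For even $r>0$, put
\begin{equation}\label{eq:h}
h(r):=\begin{cases}2,&\text{if } v_2(r)=1,\\ 2^{v_2(r)}-1,&\text{if } v_2(r)\geq2.\end{cases}
\end{equation}

Let $L_{a,b}$ denote $\RP^{a+b-1}$ with the linear involution whose eigenspaces have dimensions $a$ and $b$. Its fixed data are $(\RP^{a-1},b\lambda)\sqcup(\RP^{b-1},a\lambda)$, where $\lambda$ is the canonical line bundle and $\RP^{-1}=\emptyset$. If the underlying manifold of an involution $(M,T)$ bounds, then adding a trivial line to each normal bundle gives the fixed data of another involution, denoted $\Gamma(M,T)$. For even $m<n$, this operation can be applied to $L_{m+1,n+1}$ exactly $h(n-m)$ times \cite{OPR07}.

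Royster classified the involutions fixing $\RP^m\sqcup\RP^n$ when one of $m,n$ is odd or zero. He left the following case open.

\begin{problem}[\cite{Roy80}; see also \cite{OPR07}]\label{prob:Royster}
Classify, up to equivariant cobordism, the involutions whose fixed set is $\RP^m\sqcup\RP^n$, where $0<m<n$ are even.
\end{problem}

Oliveira, Pergher and Ramos \cite{OPR07} solved Problem \ref{prob:Royster} for $m=2$. Besides the classes $\Gamma^iL_{3,n+1}$, they found one exceptional class, of dimension $5$, which fixes $\RP^2\sqcup\RP^4$. Pergher and Ramos \cite{PR09} went on to the case where $m$ is a power of $2$ and $n\geq 2m$, and included complex and quaternionic projective spaces. To our knowledge the general case has remained open.

We solve Problem \ref{prob:Royster} for all $m$ and $n$ (see Theorem \ref{theo:Royster}). Every such involution is cobordant either to some $\Gamma^iL_{m+1,n+1}$ or to a union
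\[
\Gamma^{i+n-m}L_{m+1,q}\sqcup\Gamma^{i}L_{n+1,q},
\]
and we determine exactly which $q$ and $i$ occur. The exceptional class of \cite{OPR07} is the first member of an infinite family of the second kind.

The solution rests on two results about arbitrary unions. Theorem \ref{theo:criterion} decides, by explicit congruences for binomial coefficients, whether a given collection of bundles over real projective spaces is the fixed data of an involution. Theorem \ref{theo:basis} gives a basis for the group of all cobordism classes that arise in this way. It follows that, for these fixed sets, the sharp form of Boardman's bound is $\dim M\leq2\dim F+1$ (see Corollary \ref{coro:bound}).

\subsection{Outline}
Section \ref{sec:prel} recalls a power series $J$ attached to a collection of bundles. Its order of vanishing is the largest dimension in which the collection can be fixed data. This is Boardman's homomorphism \cite{Boa67}, written with characteristic numbers as in the formula of Kosniowski and Stong \cite{KS78}.

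For a projective space, $J$ is a residue. In Section \ref{sec:expansion} we expand this residue in two functions that are invariant under the exchange $x\leftrightarrow x+t$. They extend the class $x(x+t)$ used in \cite{KS78}. The main point is that the $k$-th term of the expansion is zero or has order $2k$ or $2k+1$ (see Proposition \ref{prop:order}), so that different terms cannot cancel. The classification for arbitrary unions follows in Section \ref{sec:unions}.

In Section \ref{sec:two} we solve Problem \ref{prob:Royster} by studying the gaps in the set of indices $k$ that occur in the expansion. Section \ref{sec:CH} transfers the results to complex and quaternionic projective spaces.

\section{Preliminaries}\label{sec:prel}

Manifolds are smooth and closed, cobordism is unoriented, and cohomology has coefficients in $\F$. Binomial coefficients are read modulo $2$, and their upper entries may be negative. We write $[x^i]G$ for the coefficient of $x^i$ in a Laurent series $G$, and $\Res_xG:=[x^{-1}]G$. We shall often use that, over $\F$,
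\begin{equation}\label{eq:period}
(1+x)^p\equiv1\pmod{x^{m+1}}\quad\Longleftrightarrow\quad \overline m\mid p .
\end{equation}

Let $\mathcal I_d$ be the cobordism group of involutions on $d$-manifolds. Let $\mathcal M_d:=\bigoplus_{m=0}^d\mathfrak N_m(BO(d-m))$ be the cobordism group of vector bundles $(F,\nu)$ with $\dim F+\operatorname{rank}\nu=d$. Denote by $P(\nu)$ the projective bundle of $\nu$.

\begin{theorem}[\cite{CF64}, Sections 23, 24 and 28]\label{theo:CF}\leavevmode
\begin{enumerate}[\rm(1)]
\item The cobordism class of a bundle $(F,\nu)$ is determined by its Whitney numbers, that is, by the values on $[F]$ of the monomials in the Stiefel--Whitney classes of $F$ and $\nu$.
\item Taking fixed data is an injective homomorphism $\mathcal I_d\to\mathcal M_d$.
\item A collection $\bigsqcup(F,\nu)$ of total dimension $d$ is the fixed data of an involution $(M,T)$ if and only if $\bigsqcup(P(\nu),\lambda)$ bounds as a line bundle. In that case $M$ is cobordant to $\bigsqcup P(\nu\oplus\mathbb R)$.
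\end{enumerate}
\end{theorem}

Let $R:=\F[b_1,b_2,\ldots]$, and put
\[
g(x):=1+b_1x+b_2x^2+\cdots,\qquad f(x):=xg(x).
\]
Given a bundle $(F,\nu)$ with $\dim F=m$, write formally $w(F)=\prod(1+x_i)$ and $w(\nu)=\prod(1+y_j)$. Define
\[
J(F,\nu):=f(t)^m\Big\langle\prod_i\frac{1}{g(x_i)}\prod_j\frac{f(t)}{f(t+y_j)},\,[F]\Big\rangle\in R[[t]].
\]
The factor $f(t)^m$ clears all denominators. We extend $J$ additively to $\mathcal M_d$, and apply it to involutions through their fixed data. Adding a trivial summand to $\nu$ does not change $J(F,\nu)$. We write $\ord$ for the order of vanishing in $t$, with $\ord0=\infty$.

The next lemma goes back to Boardman \cite{Boa67}. We include a proof of the form that we need.

\begin{lemma}\label{lem:J}
The map $J$ is injective on $\mathcal M_d$. A collection $\xi$ of bundles of total dimension $d$ is the fixed data of an involution $(M,T)$ if and only if $\ord J(\xi)\geq d$. In that case $M$ bounds if and only if $\ord J(\xi)>d$.
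\end{lemma}
\begin{proof}
Let $c=w_1(\lambda)\in H^1(P(\nu))$. Then $w(P(\nu))=\prod(1+x_i)\prod(1+c+y_j)$, and integration along the fibre sends a power series $G(c)$ to $\Res_t G(t)/\prod(t+y_j)$. Hence, for $a\geq0$,
\begin{equation}\label{eq:push}
\Big\langle c^a\prod_i\frac1{g(x_i)}\prod_j\frac1{g(c+y_j)},\,[P(\nu)]\Big\rangle=\Res_t\frac{t^aJ(F,\nu)}{f(t)^{d}}.
\end{equation}
The coefficients of $1/g$ of positive degree are polynomial generators of $R$. So the left-hand sides of \eqref{eq:push} record all Whitney numbers of $(P(\nu),\lambda)$, and the second assertion follows from Theorem \ref{theo:CF}. For the third, apply \eqref{eq:push} to $\nu\oplus\mathbb R$ with $a=0$. It shows that $[t^d]J(\xi)$ records the Stiefel--Whitney numbers of $M$.

Suppose that $J(\xi)=0$. Specialize $f$ to a polynomial over an infinite field of characteristic $2$. Then $J(\xi)$ becomes a polynomial in $t$, and we may set $t=1$. By Hermite interpolation, we can prescribe independently the nonzero value $f(1)$, the coefficients of degrees $1,\ldots,d$ of $1/g(x)$, and those of $f(1)/f(1+y)$. Hence all Whitney numbers of $\xi$ vanish, in each dimension $m$ of the base.
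\end{proof}

Thus $\Gamma^i(M,T)$ is defined exactly for $0\leq i\leq\ord J(M,T)-\dim M$, and it has the same series $J$ as $(M,T)$.

Let $\alpha$ generate $H^*(\RP^m)$. Every bundle $\nu$ over $\RP^m$ has $w(\nu)=(1+\alpha)^p$ for some integer $p$. Indeed, by Wu's formula the first nonzero Stiefel--Whitney class of positive degree has degree a power of $2$. It can therefore be removed by adding that many copies of $\lambda$, and we repeat. By \eqref{eq:period}, $p$ is unique modulo $\overline m$. Since $w(\RP^m)=(1+\alpha)^{m+1}$, we have $J(\RP^m,\nu)=Z_{m,p}$, where
\begin{equation}\label{eq:Z}
Z_{m,p}:=f(t)^{m+p}\Res_x\frac{1}{f(x)^{m+1}f(x+t)^p}.
\end{equation}
The residue is taken in $R((t))((x))$.

\section{A symmetric expansion}\label{sec:expansion}

In this section we compute the order of an arbitrary sum of series $Z_{m,p}$. Proposition \ref{prop:expansion} expands $Z_{m,p}$ in a new family of series, and Proposition \ref{prop:order} gives their orders.

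\subsection{The expansion}
In $R((t))[[x]]$, put
\[
U:=\frac{f(x)}{f(t)},\qquad V:=\frac{f(x+t)}{f(t)},\qquad\sigma:=U+V,\qquad\pi:=UV.
\]
Both $V$ and $\sigma$ are congruent to $1$ modulo $x$, while $U$ and $\pi$ are unit multiples of $x$. For $G\in R((t))((x))$, write $\int G:=f(t)^{-1}\Res_xG$. Then
\begin{equation}\label{eq:Zint}
Z_{m,p}=\int U^{-m-1}V^{-p},\qquad J(L_{a,b})=\int\big(U^{-a}V^{-b}+U^{-b}V^{-a}\big).
\end{equation}

\begin{defn}
For $k\geq0$, let $A_k:=\F[u]/\big((u+1)^{k+1}\big)$. For $\phi\in A_k$, put
\[
B_k(\phi):=\int\frac{\sigma\,\phi(\sigma)}{\pi^{k+1}} .
\]
Let $O_0:=0$. For $k\geq1$, let $O_k\subseteq A_k$ be the span of the monomials $u^j$ with $1\leq j\leq k$ and $j\equiv1\pmod{2^{v_2(k)+1}}$.
\end{defn}

The series $B_k(\phi)$ is well defined because $(\sigma+1)^{k+1}/\pi^{k+1}$ has no pole at $x=0$. Note that $u$ is invertible in $A_k$. When convenient, we identify an element of $A_k$ with its representative of degree at most $k$.

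\begin{prop}\label{prop:expansion}
For all integers $m\geq0$ and $p$,
\[
Z_{m,p}=\sum_{k=0}^m\binom{k-p}{m-k}B_k\big(u^{2k-m-p}\big).
\]
\end{prop}
\begin{proof}
Let $c$ be a variable and let $z=c(1+c)$. Then $\F[[c]]=\F[[z]]$ and $dz=dc$. Taking residues gives $[z^i](1+c)^r=\Res_c\,c^{-i-1}(1+c)^{r-i-1}$, that is,
\begin{equation}\label{eq:lagrange}
(1+c)^r=\sum_{i\geq0}\binom{r-i-1}{i}z^i\qquad(r\in\mathbb Z).
\end{equation}
Substitute $c=U/\sigma$, so that $1+c=V/\sigma$ and $z=\pi/\sigma^2$. With $r=m+1-p$ we obtain
\[
U^{-m-1}V^{-p}=\frac{V^r}{\pi^{m+1}}=\sum_{i\geq0}\binom{r-i-1}{i}\frac{\sigma^{r-2i}}{\pi^{m+1-i}} .
\]
The terms with $i>m$ have no residue. Now put $k=m-i$ and use \eqref{eq:Zint}.
\end{proof}

\subsection{Leading coefficients}
Write $f(x+t)=f+f_1t+f_2t^2+\cdots$, where $f,f_1,f_2,\ldots\in R[[x]]$. Then
\[
f_1=1+b_2x^2+b_4x^4+\cdots,\qquad f_2=\sum_{r\geq1}\binom{r+1}{2}b_rx^{r-1}.
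\]
For $\phi\in\F[u]$ of degree at most $k$, with derivative $\phi'$, define elements of $R$ by
\[
\beta_k(\phi):=\Res_x\frac{\phi(f_1)}{f^{2k+1}},\qquad\delta_k(\phi):=\Res_x\frac{\phi'(f_1)f_2}{f^{2k+1}} .
\]

\begin{lemma}\label{lem:twoterms}
If $\deg\phi\leq k$, then
\[
B_k(\phi)=\beta_k(\phi)\,t^{2k}+\big(\delta_k(\phi)+b_1\beta_k(u\phi')\big)t^{2k+1}+O(t^{2k+2}).
\]
\end{lemma}
\begin{proof}
By linearity we may take $\phi=u^j$. Put
\[
\omega(x):=\frac{(f(x)+f(x+t))^j}{f(x)^kf(x+t)^{k+1}}=\frac{G(x,t)}{x^k(x+t)^{k+1}},\qquad G\in R[[x,t]].
\]
The substitution $x\mapsto x+t$ exchanges $f(x)$ and $f(x+t)$. Splitting one factor $\sigma$ as $U+V$ therefore gives
\[
B_k(u^j)=f(t)^{2k-j}\Res_x\big(\omega(x)+\omega(x+t)\big).
\]
This residue equals the coefficient of $x^{-1}$ in the expansion of $\omega$ in $R((x))[[t]]$. Indeed, each homogeneous part of $G$ contributes to a single power of $t$ in both expressions, so we may assume that $G$ is a homogeneous polynomial. The assertion is then the residue theorem for a rational function of $x$ with poles at $0$, $t$ and $\infty$.

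In $R((x))[[t]]$ we have
\[
\omega=t^j\left(\frac{f_1^j}{f^{2k+1}}+t\Big(\frac{jf_1^{j-1}f_2}{f^{2k+1}}+\frac{(k+1)f_1^{j+1}}{f^{2k+2}}\Big)+O(t^2)\right).
\]
The series $f_1^{j+1}/f^{2k+2}$ contains only even powers of $x$, so it has no residue. Multiplying by $f(t)^{2k-j}=t^{2k-j}(1+jb_1t+O(t^2))$ gives the formula.
\end{proof}

\begin{lemma}\label{lem:beta}
The kernel of $\beta_k\colon A_k\to R$ is $O_k$.
\end{lemma}
\begin{proof}
We have $\beta_0(1)=1$, so let $k\geq1$ and use induction on $k$. For $G\in R((x))$, the residue $\Res_x(Gf_1/f)$ is the constant term of $G$ as a Laurent series in $f$. Hence $\Res_x(G^2f_1/f)=\big(\Res_x(Gf_1/f)\big)^2$. Taking $G=\psi(f_1)/f^k$ gives
\begin{equation}\label{eq:cartier}
\beta_k(u\psi^2)=\Big(\Res_x\frac{f_1\psi(f_1)}{f^{k+1}}\Big)^2=
\begin{cases}0,&\text{if $k$ is odd},\\ \beta_{k/2}(u\psi)^2,&\text{if $k$ is even}.\end{cases}
\end{equation}
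For odd $k$ the residue vanishes because only even powers of $x$ occur. For even $k$, we have $u\psi^2\in O_k$ if and only if $u\psi\in O_{k/2}$. So $\beta_k$ vanishes on $O_k$ in both cases.

Conversely, let $\deg\phi\leq k$ and $\beta_k(\phi)=0$. Write $\phi=\chi^2+u\psi^2$ with $\chi,\psi\in\F[u]$. By \eqref{eq:cartier}, $\beta_k(\chi^2)$ is a square in $R$, so all its partial derivatives vanish. Suppose that $\chi\neq0$, and let $i$ be the multiplicity of $1$ as a root of $\chi$. Then $2i\leq k$, and the lowest term of $\chi(f_1)^2$ is $b_2^{2i}x^{4i}$. If $2i<k$, then $r=2k-4i$ is positive, and
\[
\frac{\partial\beta_k(\chi^2)}{\partial b_r}=\Res_x\frac{\chi(f_1)^2x^{r+1}}{f^{2k+2}}=b_2^{2i}\neq0,
\]
a contradiction. Thus $\chi^2=\varepsilon(u+1)^k$ with $\varepsilon\in\F$, and $\varepsilon=0$ if $k$ is odd. This settles the case of odd $k$.

Let $k=2l$. Since $\beta_k((u+1)^k)=b_2^k=\beta_l((u+1)^l)^2$, equation \eqref{eq:cartier} gives $\beta_l\big(\varepsilon(u+1)^l+u\psi\big)=0$. This polynomial has degree at most $l$, so it lies in $O_l$ by induction. Its constant term is therefore zero. Hence $\varepsilon=0$ and $u\psi\in O_l$, which means that $\phi\in O_k$.
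\end{proof}

\begin{prop}\label{prop:order}
For $\phi\in A_k$,
\[
\ord B_k(\phi)=\begin{cases}2k,&\text{if }\phi\notin O_k,\\ 2k+1,&\text{if $k$ is even and }0\neq\phi\in O_k,\\ \infty,&\text{otherwise}.\end{cases}
\]
Consequently, $\ord\sum_kB_k(\phi_k)=\min_k\ord B_k(\phi_k)$ for every finite family $\phi_k\in A_k$.
\end{prop}
\begin{proof}
The first case follows from Lemmas \ref{lem:twoterms} and \ref{lem:beta}. Let $0\neq\phi\in O_k$, and write $\phi=u\psi^2$. If $k$ is odd, then $\sigma\phi(\sigma)/\pi^{k+1}$ is a square, so its residue is zero.

Let $k$ be even. Since $u\phi'=\phi$ and $\beta_k(\phi)=0$, it suffices by Lemma \ref{lem:twoterms} to show that $\delta_k(\phi)\neq0$. Let $i$ be the multiplicity of $1$ as a root of $\psi$, and put $r=2k+1-4i$. Then $r>0$ and $r\equiv1\pmod4$, so $\binom{r+1}2=1$. As $\phi'=\psi^2$, we get
\[
\frac{\partial\delta_k(\phi)}{\partial b_r}=\Res_x\,\psi(f_1)^2\Big(\frac{x^{r-1}}{f^{2k+1}}+\frac{f_2\,x^{r+1}}{f^{2k+2}}\Big)=b_2^{2i}\neq0 .
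\]
The last assertion holds because the finite orders belonging to different $k$ are distinct.
\end{proof}

\section{Arbitrary unions of real projective spaces}\label{sec:unions}

We now give the classification in two forms. The first describes the normal bundles that occur, and the second describes the cobordism classes.

\subsection{The normal bundles}

\begin{theorem}\label{theo:criterion}
Let $(\RP^{m_i},\nu_i)$ be a finite collection of bundles with $\operatorname{rank}\nu_i=d-m_i$ and $w(\nu_i)=(1+\alpha)^{p_i}$. For $k\geq0$, put
\[
\phi_k:=\sum_{i:\ m_i\geq k}\binom{k-p_i}{m_i-k}u^{2k-m_i-p_i}\in A_k .
\]
The collection is the fixed data of an involution if and only if
\begin{enumerate}[\rm(1)]
\item $\phi_k\in O_k$ for all $k$ with $2k<d$, and
\item $\phi_k=0$ for all even $k$ with $2k+1<d$.
\end{enumerate}
This involution bounds equivariantly if and only if $\phi_k=0$ for all even $k$ and $\phi_k\in O_k$ for all odd $k$.
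\end{theorem}
\begin{proof}
By Proposition \ref{prop:expansion}, the series $J$ of the collection is $\sum_kB_k(\phi_k)$. By Proposition \ref{prop:order}, conditions (1) and (2) say that its order is at least $d$, and the last condition says that it is zero. Now apply Lemma \ref{lem:J} and Theorem \ref{theo:CF}(2).
\end{proof}

\subsection{The cobordism classes}
Let $\mathcal P_d\subseteq\mathcal I_d$ be the subgroup of classes that contain an involution whose fixed set is a disjoint union of real projective spaces.

Call a pair of integers $(k,j)$ \emph{admissible} if $0\leq j\leq k$ and $kj$ is even. For such a pair, define
\[
E_{k,j}:=\bigsqcup_{i:\ \binom ji\text{ odd}}L_{k-i,\;k+1-j+i},\qquad
e(k,j):=\begin{cases}2k+1,&\text{if }u^j\in O_k,\\2k,&\text{otherwise}.\end{cases}
\]
The involution $E_{k,j}$ has dimension $2k-j$. We have $U\sigma^j\pi^{-k-1}=\sum_i\binom jiU^{i-k}V^{j-i-k-1}$, and likewise with $U$ and $V$ exchanged. So \eqref{eq:Zint} and Proposition \ref{prop:order} give
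\begin{equation}\label{eq:E}
J(E_{k,j})=B_k(u^j),\qquad\ord J(E_{k,j})=e(k,j).
\end{equation}

\begin{theorem}\label{theo:basis}
The classes of the involutions
\[
\Gamma^{d-2k+j}E_{k,j},\qquad (k,j)\text{ admissible},\quad 2k-j\leq d\leq e(k,j),
\]
form a basis of $\mathcal P_d$ over $\F$.
\end{theorem}
\begin{proof}
By \eqref{eq:E} these involutions are defined, and their fixed sets are unions of projective spaces. Since $J$ is injective on $\mathcal I_d$, we may work with their series $B_k(u^j)$. By Proposition \ref{prop:order}, the series $B_k(u^j)$ with $(k,j)$ admissible are linearly independent, and those with $k$ and $j$ both odd are zero. It remains to prove that the listed series span $J(\mathcal P_d)$.

Let $\nu$ be a bundle of rank $d-m$ over $\RP^m$ with $w(\nu)=(1+\alpha)^p$. Then $w(\nu)$ is a polynomial in $\alpha$ of degree at most $d-m$. Hence, in $A_m$, the element $u^p$ is a sum of powers $u^{p'}$ with $0\leq p'\leq d-m$. Apply the automorphism $u\mapsto u^{-1}$ of $A_m$, and substitute $u=V$ in \eqref{eq:Zint}. This is allowed because $(V+1)^{m+1}/U^{m+1}$ has no pole. We find that $Z_{m,p}$ is the sum of the corresponding series $Z_{m,p'}$.

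By Proposition \ref{prop:expansion}, $Z_{m,p'}$ is a sum of terms $B_k(u^j)$ with $k\leq m$ and $j=2k-m-p'$. Here $2k-d\leq j\leq k$. If $j<0$, then $2k<d$, and we rewrite $u^j$ in the basis $1,u,\ldots,u^k$ of $A_k$. It follows that every element of $J(\mathcal P_d)$ has the form $\sum_kB_k(\phi_k)$, where $\phi_k$ is a sum of monomials $u^j$ with $\max\{0,2k-d\}\leq j\leq k$. We may discard the monomials for which $(k,j)$ is not admissible.

By Lemma \ref{lem:J} and Proposition \ref{prop:order}, each $B_k(\phi_k)$ has order at least $d$. So $\phi_k=0$ if $2k+1<d$, and $\phi_k\in O_k$ if $2k+1=d$. In all cases, every monomial $u^j$ of $\phi_k$ satisfies $d\leq e(k,j)$.
\end{proof}

\begin{coro}\label{coro:bound}
Let $(M,T)$ be an involution that does not bound equivariantly. Suppose that its fixed set is a union of real projective spaces, the largest of dimension $n$. Then $\dim M\leq2n+1$ if $n$ is even and positive, and $\dim M\leq 2n$ otherwise. The bound is attained for every $n$.
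\end{coro}
\begin{proof}
The series $J(M,T)$ is nonzero and involves only the $B_k$ with $k\leq n$. So the bound follows from Proposition \ref{prop:order} and Lemma \ref{lem:J}. It is attained by $\Gamma^2E_{n,1}$ if $n$ is even and positive, and by $E_{n,0}$ otherwise.
\end{proof}

\section{Two components of even dimensions}\label{sec:two}

In this section we solve Problem \ref{prob:Royster}. We first study which indices $k$ occur in Proposition \ref{prop:expansion}. We then determine the possible normal bundles in Proposition \ref{prop:bundles}, and deduce the classification in Theorem \ref{theo:Royster}.

\subsection{Supports and gaps}
As before, let $z=c(1+c)$. For even $m\geq0$ and odd $p$, put
\[
S_{m,p}:=z^{-m}(1+c)^{m+1-p}\in\F((z)),\qquad\Sigma(m,p):=\{k\geq0\mid[z^{-k}]S_{m,p}=1\}.
\]
Since $S_{m,p}$ is a square, $\Sigma(m,p)$ consists of even numbers. Its largest element is $m$. By \eqref{eq:lagrange}, Proposition \ref{prop:expansion} can be restated as
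\begin{equation}\label{eq:support}
Z_{m,p}=\sum_{k\in\Sigma(m,p)}B_k\big(u^{2k-m-p}\big).
\end{equation}

For $r\geq0$, let $D_r:=(1+c)^r+c^r$. This polynomial is invariant under $c\mapsto c+1$, so it is a polynomial in $z$. We have $D_0=0$. For $r>0$, the constant term of $D_r$ is $1$, and Lucas' theorem shows that its degree in $z$ is $(r-2^{v_2(r)})/2<r/2$. If $l$ is even and $0\leq l\leq m$, then $(1+c)^{m-l}=D_{m-l}+z^{m-l}(1+c)^{l-m}$, and hence
\begin{equation}\label{eq:split}
S_{m,p}=z^{-m}D_{m-l}\,(1+c)^{l+1-p}+S_{l,\,m+p-l}.
\end{equation}

Part (1) of the next lemma recovers the value of $h$ found in \cite{OPR07}.

\begin{lemma}\label{lem:linear}
Let $n$ be even and let $q$ be odd, with $0<q<n$.
\begin{enumerate}[\rm(1)]
\item $\ord J(L_{n+1,q})=n+q+h(n+1-q)$.
\item If $m$ is even and $q<m<n$, then the order of $J(L_{m+1,q})+J(L_{n+1,q})$ is the minimum of the orders of the two summands.
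\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $r=n+1-q$ and $v=v_2(r)$. By \eqref{eq:split} with $l=q-1$, we have $S_{n,q}+S_{q-1,n+1}=z^{-n}D_r$. So, by \eqref{eq:support}, $J(L_{n+1,q})$ is the sum of the series $B_k(u^{2k-n-q})$ over those $k$ for which $z^{-k}$ occurs in $z^{-n}D_r$. The least such $k$ is even and satisfies $2k=n+q-1+2^v$. Its term is $B_k(u^{2^v-1})$, and $2^v-1<k$ because $2^v\leq n$.

If $v=1$, then $u^{2^v-1}=u\in O_k$, and the order is $2k+1$. If $v\geq2$, then $2^v-1\equiv3\pmod4$, so $u^{2^v-1}\notin O_k$ and the order is $2k$. Both values agree with \eqref{eq:h}.

(2) We may assume that the two orders are equal. The order in (1) is odd exactly when $v=1$, and it is then $n+q+2$. As $m\neq n$, the common order must be even, say $2k$. The lowest term of the sum is then $B_k(u^j+u^{j'})$, where $j=2k-n-q$ and $j'=2k-m-q$. These exponents are distinct, lie between $0$ and $k$, and are congruent to $3$ modulo $4$. Hence $u^j+u^{j'}\notin O_k$, and the sum has order $2k$.
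\end{proof}

The following lemma shows that a long gap in the expansion of $(1+c)^r$ determines the low binary digits of $r$.

\begin{lemma}\label{lem:gap}
Let $r$ and $i>0$ be integers. Suppose that
\[
(1+c)^r\equiv P(z)+z^i\pmod{z^{i+1}}
\]
for a polynomial $P$ of degree less than $i/2$. Then $r\equiv i\pmod{\overline i}$.
\end{lemma}
\begin{proof}
We use induction on $i$. If $r$ is even, then $(1+c)^r$ is a square in $\F[[z]]$. So $i$ is even and $P$ is a square. Taking square roots shows that $(r/2,i/2)$ satisfies the hypothesis, and the claim follows.

Let $r$ be odd. Then the coefficients of $c^{2a}$ and $c^{2a+1}$ in $(1+c)^r$ are equal for every $a\geq0$. We have $(1+c)^r\equiv P+c^i\pmod{c^{i+1}}$, and $P$ is a nonzero polynomial in $c$ of even degree $2a<i$. So $c^{2a+1}$ occurs in $(1+c)^r$, which forces $i=2a+1$. If $i=1$, we are done. If $i\geq3$, differentiation gives
\[
(1+c)^{r-1}\equiv P'(z)+z^{i-1}\pmod{z^i},\qquad\deg P'<(i-1)/2 .
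\]
The claim follows by induction, since $\overline{i-1}=\overline i$.
\end{proof}

\subsection{Determining the normal bundles}
In the next statement, $\rho$ is the degree of the top nonzero Stiefel--Whitney class of $q\lambda$ over $\RP^n$. It is a lower bound for the rank of any bundle with the same total class.

\begin{prop}\label{prop:bundles}
Let $0\leq m<n$ be even, and let $p,q$ be integers with $0\leq q<\overline n$. Let $\rho$ be the largest $i\leq n$ for which $\binom qi$ is odd. Suppose that
\[
N:=\ord(Z_{m,p}+Z_{n,q})\geq n+\max\{1,\rho\}.
\]
Then $q$ is odd, and one of the following holds:
\begin{enumerate}[\rm(a)]
\item $q=m+1$ and $p\equiv n+1\pmod{\overline m}$;
\item $q<m$, $\ p\equiv q\pmod{\overline m}$, and $m\equiv n\pmod{\overline{q-1}}$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: parities.} Map $R$ to $\F[\epsilon_0,\epsilon_1,\ldots]/(\epsilon_0^2,\epsilon_1^2,\ldots)$ so that $g(x)$ becomes $\prod_{i\geq0}(1+\epsilon_ix^{2^i})$. Then every coefficient of $g$ is nonzero, $g^2=1$, and $g(x+t)=g(x)g(t)$. Since $m$ is even, \eqref{eq:Z} becomes
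\[
t^m\,[x^m]\,g(x)^{p+1}(1+x/t)^{-p}.
\]
This is a constant if $p$ is odd, and a polynomial in $t$ of degree exactly $m$ if $p$ is even. The same holds for $Z_{n,q}$. As $N>n$, the two polynomials are equal. Hence $q$ is odd, and $p$ is odd unless $m=0$. Since $Z_{0,p}$ does not depend on $p$, we may assume that $p$ is odd.

By \eqref{eq:support}, Proposition \ref{prop:order} and \eqref{eq:period}, we now have the following rule.
\begin{itemize}
\item[($*$)] If $2k+1<N$, then $k$ lies in both of the sets $\Sigma(m,p)$ and $\Sigma(n,q)$ or in neither. If it lies in both, then $m+p\equiv n+q\pmod{\overline k}$.
\end{itemize}
If $q=n+1$, then $\rho=n$ and $\Sigma(n,q)=\{n\}$, which contradicts ($*$) for $k=m$. So $q\neq n+1$.

\emph{Step 2: a gap in $\Sigma(n,q)$.} Put
\[
H:=\begin{cases}0,&\text{if }q<n,\\ \overline n/2,&\text{if }q>n+1,\end{cases}\qquad l:=q-H-1 .
\]
If $H=0$, then $\rho=q=l+1$. If $H>0$, then $\rho\geq H$ and $0\leq n-H<l<H$. In both cases $l$ is even, $0\leq l<n$, and $N\geq n+l+1$. By \eqref{eq:split},
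\begin{equation}\label{eq:Sn}
S_{n,q}=z^{-n}D_{n-l}+X+S_{l,\,n+q-l},\qquad X:=z^{-n}D_{n-l}\big((1+c)^{-H}+1\big).
\end{equation}
The first summand involves only powers $z^{-k}$ with $k>(n+l)/2$. The series $X$ is zero if $H=0$. Otherwise its lowest term is $z^{-(n-H)}$, and $n-H<l$. Hence $l\in\Sigma(n,q)$, and
\begin{equation}\label{eq:gapn}
\Sigma(n,q)\text{ contains no $k$ with }l<k\leq(n+l)/2 .
\end{equation}

\emph{Step 3: the same gap in $\Sigma(m,p)$.} Since $N\geq n+l+1$, the rule ($*$) applies to all $k\leq\max\{l,(m+l)/2\}$. So $l\in\Sigma(m,p)$, and in particular $l\leq m$. Moreover,
\begin{equation}\label{eq:label}
m+p\equiv n+q\pmod{\overline l},
\end{equation}
and $\Sigma(m,p)$ contains no $k$ with $l<k\leq(m+l)/2$.

Put $s=l+1-p$. If $l<m$, then Lemma \ref{lem:gap} applies with $r=m+1-p$ and $i=m-l$, and gives
\begin{equation}\label{eq:s}
s\equiv0\pmod{\overline{m-l}}.
\end{equation}
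By \eqref{eq:split},
\begin{equation}\label{eq:Sm}
S_{m,p}=z^{-m}D_{m-l}+Y+S_{l,\,m+p-l},\qquad Y:=z^{-m}D_{m-l}\big((1+c)^{s}+1\big).
\end{equation}
The series $Y$ is zero if $l=m$ or $s=0$. Otherwise its lowest term is $z^{-(m-2^{v})}$, where $v=v_2(s)$, and $m-2^v<l$ by \eqref{eq:s}.

Compare the coefficients of $z^{-k}$, for $0\leq k\leq l$, in \eqref{eq:Sn} and \eqref{eq:Sm}. The left-hand sides agree by ($*$). The first summands contribute nothing. The last summands agree by \eqref{eq:label} and \eqref{eq:period}. Since neither $X$ nor $Y$ involves $z^{-k}$ with $k>l$, we conclude that
\begin{equation}\label{eq:XY}
X+Y\in z\,\F[[z]].
\end{equation}

\emph{Step 4: the case $H=0$.} Here $q=l+1$ and $X=0$. If $l=m$, then \eqref{eq:label} gives (a). If $l<m$, then \eqref{eq:XY} gives $\overline m\mid s$, that is, $p\equiv q\pmod{\overline m}$. Together with \eqref{eq:label}, this gives (b).

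\emph{Step 5: the case $H>0$ does not occur.} Here \eqref{eq:XY} shows that $Y$ is nonzero and has the same lowest term as $X$. So $l<m$ and $m-2^v=n-H$. Then $2^v<H$, whence
\[
2^v\leq H/2\leq H-2^v=n-m .
\]
As $n+1<2H$, it follows that $2m+1\leq2n-H+1<n+H\leq N$. By ($*$), $m\in\Sigma(n,q)$. By \eqref{eq:gapn}, $m>(n+l)/2$. Therefore $m-l>n-m\geq2^v$, contradicting \eqref{eq:s}.
\end{proof}

\subsection{The classification}
For even $m<n$ and odd $q$ with $0<q<m$, put
\[
d(m,n,q):=q+\min\{m+h(m+1-q),\ n+h(n+1-q)\}.
\]
As usual, we assume that $T$ is not the identity on any component of $M$. In the theorem below, this is the condition $d>n$.

\begin{theorem}\label{theo:Royster}
Let $0\leq m<n$ be even, and let $d>n$. The cobordism classes of involutions on $d$-manifolds with fixed set $\RP^m\sqcup\RP^n$ are exactly the following, and they are pairwise distinct:
\begin{enumerate}[\rm(a)]
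\item $\Gamma^{d-m-n-1}L_{m+1,n+1}$, provided that $0\leq d-m-n-1\leq h(n-m)$;
\item $\Gamma^{d-m-q}L_{m+1,q}\sqcup\Gamma^{d-n-q}L_{n+1,q}$, for each odd $q$ with
\[
0<q<m,\qquad m\equiv n\pmod{\overline{q-1}},\qquad n+q\leq d\leq d(m,n,q).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(M,T)$ be such an involution. Let $(1+\alpha)^p$ and $(1+\alpha)^q$ be the total classes of the normal bundles of $\RP^m$ and $\RP^n$, with $0\leq q<\overline n$. The second bundle has rank $d-n\geq\max\{1,\rho\}$, and $\ord(Z_{m,p}+Z_{n,q})\geq d$ by Lemma \ref{lem:J}. So Proposition \ref{prop:bundles} applies. In both of its cases $q<n$, so that $\rho=q$ and $d\geq n+q$.

In case (a), we have $J(M,T)=J(L_{m+1,n+1})$, whose order is $m+n+1+h(n-m)$ by Lemma \ref{lem:linear}(1). In case (b), we have $Z_{q-1,m+1}=Z_{q-1,n+1}$, and therefore
\[
J(M,T)=Z_{m,q}+Z_{n,q}=J(L_{m+1,q})+J(L_{n+1,q}).
\]
By Lemma \ref{lem:linear}, this series has order $d(m,n,q)$, and each summand has at least that order. In both cases $d$ lies in the stated range and the listed involution is defined. It is cobordant to $(M,T)$ because $J$ is injective.

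Conversely, the involution in (a) has the required fixed set. Under the conditions in (b), the same computation and Lemma \ref{lem:J} show that
\[
(\RP^m,\,q\lambda\oplus\mathbb R^{d-m-q})\sqcup(\RP^n,\,q\lambda\oplus\mathbb R^{d-n-q})
\]
is the fixed data of an involution in the listed class. Finally, $w_1(\RP^n)=\alpha$, so the Whitney numbers of the fixed data determine the total class of the normal bundle of $\RP^n$. They therefore determine $q$, and the classes are distinct.
\end{proof}

\begin{remark}
The range of $d$ in (b) is nonempty if and only if $n-m\leq h(m+1-q)$. Consequently at most one $q$ occurs for given $m$ and $n$. If $n-m=2$ and $m>0$, it is $q=1$. If $n-m\geq4$, then $q-1$ must be the remainder of $m$ modulo $\overline{n-m}$. This value occurs exactly when the remainder is smaller than both $m$ and $2^{v_2(n-m)}$.

For example, $(m,n)=(2,4)$ gives $q=1$ and $d=5$, which is the exceptional class of \cite{OPR07}. It is the only class of type (b) with $n\geq2m$. The pair $(4,6)$ gives $q=1$ and $7\leq d\leq8$. The pair $(10,14)$ gives $q=3$ and $17\leq d\leq20$.
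\end{remark}

\section{Complex and quaternionic projective spaces}\label{sec:CH}

Let $\mathbb K$ be $\mathbb C$ or $\mathbb H$, and let $\kappa:=\dim_{\mathbb R}\mathbb K$. Let $\alpha\in H^\kappa(\KP^m)$ generate the cohomology ring. The argument of Section \ref{sec:prel} shows that every real vector bundle over $\KP^m$ has total class $(1+\alpha)^p$ for some $p$. Denote by $L^{\mathbb K}_{a,b}$ the linear involution on $\KP^{a+b-1}$ whose eigenspaces have dimensions $a$ and $b$ over $\mathbb K$.

\begin{theorem}\label{theo:CH}\leavevmode
\begin{enumerate}[\rm(1)]
\item A collection $(\KP^{m_i},\nu_i)$ with $\operatorname{rank}\nu_i=d-\kappa m_i$ and $w(\nu_i)=(1+\alpha)^{p_i}$ is the fixed data of an involution if and only if conditions {\rm(1)} and {\rm(2)} of Theorem \ref{theo:criterion} hold with $\lceil d/\kappa\rceil$ in place of $d$.
\item Let $0\leq m<n$ be even, and let $d>\kappa n$. The cobordism classes of involutions on $d$-manifolds with fixed set $\KP^m\sqcup\KP^n$ are exactly the following:
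\begin{enumerate}[\rm(a)]
\item $\Gamma^{i}L^{\mathbb K}_{m+1,n+1}$ with $i=d-\kappa(m+n+1)$, provided that $0\leq i\leq\kappa\,h(n-m)$;
\item $\Gamma^{d-\kappa(m+q)}L^{\mathbb K}_{m+1,q}\sqcup\Gamma^{d-\kappa(n+q)}L^{\mathbb K}_{n+1,q}$, for each odd $q$ with $0<q<m$, $\ m\equiv n\pmod{\overline{q-1}}$ and $\kappa(n+q)\leq d\leq\kappa\,d(m,n,q)$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Write formally $\alpha=x^\kappa$. Since $\kappa$ is a power of $2$, we have $w(\KP^m)=(1+x)^{\kappa(m+1)}$ and $(1+\alpha)^p=(1+x)^{\kappa p}$. It follows that $J(\KP^m,\nu)=Z_{m,p}^{\kappa}$ when $w(\nu)=(1+\alpha)^p$. The series of the collection in (1) is thus $\big(\sum_iZ_{m_i,p_i}\big)^\kappa$. Its order is at least $d$ if and only if $\ord\sum_iZ_{m_i,p_i}\geq\lceil d/\kappa\rceil$. This proves (1).

For an involution as in (2), define $p$, $q$ and $\rho$ as before. The normal bundle of $\KP^n$ has rank $d-\kappa n\geq\max\{1,\kappa\rho\}$. Hence
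\[
\ord(Z_{m,p}+Z_{n,q})\geq\lceil d/\kappa\rceil\geq n+\max\{1,\rho\},
\]
and Proposition \ref{prop:bundles} applies. The proof of Theorem \ref{theo:Royster} now goes through with every series raised to the power $\kappa$, and with $\lambda$ replaced by the canonical $\mathbb K$-line bundle.
\end{proof}

\begin{remark}
Pergher and de Oliveira \cite{PO08} described the actions of $(\mathbb Z/2)^k$ fixing two even-dimensional projective spaces of different dimensions in terms of the cobordism classes of involutions with the same fixed set. Theorems \ref{theo:Royster} and \ref{theo:CH} supply those classes whenever the two spaces are both real, both complex or both quaternionic.
\end{remark}

\end{document}
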